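\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\gap}{\vspace{0.1in}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\minimize}{minimize}

\title{A Short Proof of the Consistency of Strong D-stationary Solutions\\ of Nonconvex Nonsmooth Empirical Risk Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

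\begin{document}

\maketitle

\begin{abstract}
\noindent The purpose of this paper is (a) to give a short proof of the theorem of Qi, Cui, Liu and Pang that composite $\eps$-strong d-stationary points of a difference-max empirical risk almost surely approach the d-stationary points of the population risk, and (b) to free that theorem from its boundedness assumption. The proof rests on one deterministic inequality. It shows that an $\eps$-strong d-stationary point is a global minimizer of the empirical risk plus a proximal term centered at the point, whose coefficient is a sample mean. The classical consistency argument for global minimizers then applies. No population surrogate function is introduced, and no index set is followed to the limit.
\end{abstract}

\begin{center}
\parbox{0.95\hsize}{{\bf KEY WORDS:}\; Consistency; Directional stationarity; Sample average approximation; Difference-max functions; Proximal regularization.}
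\end{center}

\section{Introduction}

Let $X \subseteq \R^p$ be a nonempty compact convex set, let $\omega^1, \omega^2, \ldots$ be independent copies of a random vector $\widetilde{\omega}$, and let $\calL(x;\omega)$ be a loss function. Writing $\E[\psi] \triangleq \E[\psi(\widetilde{\omega})]$ and $\E_N[\psi] \triangleq \frac{1}{N}\sum_{n=1}^N \psi(\omega^n)$, we compare the population problem
\begin{equation}\label{eq:population}
\minimize_{x \in X} \ \calM(x) \, \triangleq \, \E[\calL(x;\bullet)]
\end{equation}
with the empirical problem
\begin{equation}\label{eq:empirical}
\minimize_{x \in X} \ \calM_N(x) \, \triangleq \, \E_N[\calL(x;\bullet)].
\end{equation}

The consistency of global minimizers is classical; see Wald \cite{Wald49} and \cite[Chapter~5]{SDR09}. A minimizer is defined by inequalities between function values, and these survive uniform convergence. Stationary points of nonsmooth problems are more delicate. Shapiro and Xu \cite{ShapiroXu07} study them through laws of large numbers for subdifferentials, and Davis and Drusvyatskiy \cite{DD22} treat weakly convex losses through proximal mappings. Without Clarke regularity, Tian and Royset show that even empirical local minimizers can converge to a nonstationary point \cite{TR25}. They recover consistency of limiting and Clarke stationary points under separability or definability conditions \cite{TR26}.

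\gap

Qi, Cui, Liu and Pang \cite{QCLP} obtain the sharper conclusion of d(irectional)-stationarity for composite difference-max losses, which need not be Clarke regular. Their main theorem \cite[Theorem~5.6]{QCLP} concerns empirical points that are composite $\eps$-strong d-stationary, a notion that descends from the $\eps$-argmax sets of \cite{PRA17} and the strengthened stationarity of \cite{LZS19}. Their proof, the only one we know of, works with the expectation of a surrogate function built on random index sets. It nests these sets for two tolerances $\eps' < \eps$ (Lemma~4.1 there), proves a uniform law of large numbers for the bivariate surrogate (Lemma~5.3), and uses continuity in the linearization point to show that the limit minimizes the population surrogate (Lemma~5.4). Finally, it bounds the Lipschitz modulus of the surrogate (Lemma~5.5) in order to compute its directional derivative and match it with that of $\calM$.

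\gap

We remove the surrogate before taking any limit. Every composite $\eps$-strong d-stationary point $x^N$ turns out to satisfy
\begin{equation}\label{eq:prox}
\calM_N(x^N) \, \leq \, \calM_N(y) + \E_N[\kappa] \, \|y - x^N\|^2, \quad \forall \, y \in X,
\end{equation}
for an explicit integrable function $\kappa$. This inequality passes to the limit as in Wald's argument, and its limit implies d-stationarity at once. The four lemmas above and the matching of derivatives are thereby replaced by Lemma~\ref{lm:key}, whose proof is a comparison of two indices.

\gap

The ingredients have precedents. The comparison of indices is the one behind \cite[Lemma~4.1]{QCLP}. For piecewise affine models, \cite[Lemma~6.2]{QCLP} observes that the surrogate locally equals the objective, but uses this only after the consistency theorem has been proved. Surrogates with a quadratic or $o(\|y-x\|)$ error are the Taylor-like models of Drusvyatskiy, Ioffe and Lewis \cite{DIL21}, and the quadratic bound is standard when all the pieces of a maximum are linearized. Passing a uniform proximal inequality to a limit is familiar from extensions of Attouch's theorem \cite{Poliquin92}. What we add is that discarding the pieces that are not $\eps$-active also costs only a quadratic error, on all of $X$, and that this observation suffices for the theorem.

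\gap

In summary, this paper provides:

\gap

$\bullet$ a short self-contained proof of \cite[Theorem~5.6]{QCLP}, under a subset of its hypotheses (Section~\ref{sec:consistency});

\gap

$\bullet$ an extension, by the same lemma, to unbounded data and to pieces without Lipschitz gradients (Section~\ref{sec:unbounded}).

\section{The Composite Difference-max Problem}\label{sec:problem}

We adopt the setting of \cite{QCLP}. With $\omega = (\xi,z)$, the loss is
\[
\calL(x;\omega) \, \triangleq \, h(m(x;\xi);z), \qquad m \, \triangleq \, f - g, \qquad
f \, \triangleq \, \max_{1 \leq j \leq k_f} f_j, \qquad g \, \triangleq \, \max_{1 \leq j \leq k_g} g_j .
\]
Here $h(\bullet;z) : \R \to [0,\infty)$ is convex. The functions $f_j(\bullet;\xi)$ and $g_j(\bullet;\xi)$, which we call the {\sl pieces}, are convex and differentiable on $\R^p$. All functions are measurable in $\omega$, and $\calM$ is finite on $X$. We drop $\xi$ and $z$ from the notation when $\omega$ is fixed. The norm is Euclidean and $s_+ \triangleq \max(s,0)$. The set of d-stationary points of \eqref{eq:population} is
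\[
\calD \, \triangleq \, \left\{ \, x \in X \ \Big| \ \calM'(x;v-x) \triangleq \lim_{\tau \downarrow 0} \frac{\calM(x + \tau(v-x)) - \calM(x)}{\tau} \geq 0, \ \ \forall \, v \in X \, \right\}.
\]

\subsection{Composite $\eps$-strong d-stationarity}

As in \cite{CPS18,QCLP}, fix a splitting $h = h^\uparrow + h^\downarrow$ into a nondecreasing and a nonincreasing convex function, each of which inherits any Lipschitz constant that $h$ has on $\R$. For instance, if $h$ has a minimizer $s_0$, take $h^\uparrow(s) = h(\max(s,s_0))$ and $h^\downarrow(s) = h(\min(s,s_0)) - h(s_0)$. Otherwise $h$ is monotone and one part can be taken to be zero.

\gap

Fix $\eps > 0$. For $\varphi \in \{f,g\}$, the $\eps$-active indices at $x$ and the maximum of their linearizations are
\[
\calA_{\varphi;\eps}(x) \, \triangleq \, \{ \, j \mid \varphi_j(x) \geq \varphi(x) - \eps \, \}, \qquad
\ell_\varphi(y,x) \, \triangleq \, \max_{j \in \calA_{\varphi;\eps}(x)} \left[ \, \varphi_j(x) + \nabla \varphi_j(x)^\top (y-x) \, \right].
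\]
The surrogate of the loss at $x$ is
\begin{equation}\label{eq:surrogate}
r(y,x;\omega) \, \triangleq \, h^\uparrow\big( f(y) - \ell_g(y,x) \big) + h^\downarrow\big( \ell_f(y,x) - g(y) \big).
\end{equation}
Convexity gives $\ell_\varphi(y,x) \leq \varphi(y)$, with equality at $y = x$. Hence $r(y,x;\omega) \geq \calL(y;\omega)$, again with equality at $y = x$.

\begin{definition}[{\cite[Definition~4.4 and Remark~4.5]{QCLP}}]\label{def:strong}
A point $x \in X$ is {\sl composite $\eps$-strong d-stationary} for \eqref{eq:empirical} if it minimizes $y \mapsto \E_N[r(y,x;\bullet)]$ over $X$, that is, if
\begin{equation}\label{eq:strong}
\calM_N(x) \, \leq \, \E_N[r(y,x;\bullet)], \quad \forall \, y \in X.
\end{equation}
\end{definition}

Such points exist, since every global minimizer of $\calM_N$ on $X$ satisfies \eqref{eq:strong}. (One display in \cite{QCLP} omits an $\eps$ from \eqref{eq:surrogate}; see Remark~\ref{rm:misprint}.)

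\section{Consistency of Strong D-stationary Solutions}\label{sec:consistency}

The following is \cite[Assumption~5.1]{QCLP} without its part (a3), a bound on the gradients that we do not need.

\begin{assumption}\label{as:main}
There are a constant $c_0 > 0$ and nonnegative square integrable functions $B(\xi)$ and $H(z)$ such that, for almost every $\omega$:

(a1) every piece is $c_0$-Lipschitz on $X$;

(a2) the gradient of every piece is $B(\xi)$-Lipschitz on $X$;

(b) $h(\bullet;z)$ is $H(z)$-Lipschitz on $\R$.
\end{assumption}

Two lemmas precede the theorem. The first records textbook facts (cf.\ \cite[Chapter~7]{SDR09}), which we prove for completeness. Under Assumption~\ref{as:main} it applies with $G = 2c_0H$.

\begin{lemma}\label{lm:classical}
Suppose that $\calL(\bullet;\omega)$ is $G(\omega)$-Lipschitz on $X$ for almost every $\omega$, with $\E[G] < \infty$. Then $\calM$ is Lipschitz on $X$, the derivative $\calM'(x;v-x)$ exists for all $x,v \in X$, and almost surely $\calM_N \to \calM$ uniformly on $X$.
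\end{lemma}

\begin{proof}
Clearly $\calM$ is $\E[G]$-Lipschitz on $X$. Finite convex functions are locally Lipschitz and directionally differentiable, and this pair of properties is preserved by differences and compositions. So the difference quotients of $\calL(\bullet;\omega)$ at $x$ along $v-x$ converge. For $\tau \leq 1$ they are bounded in absolute value by $G(\omega)\|v-x\|$, so $\calM'(x;v-x)$ exists by dominated convergence. By the strong law of large numbers, almost surely $\E_N[G]$ is bounded and $\calM_N \to \calM$ on a countable dense subset of $X$. The functions $\calM_N - \calM$ then share a Lipschitz constant on the compact set $X$, so the convergence is uniform.
\end{proof}

The second lemma is deterministic. It is the only place where the index sets enter.

\begin{lemma}\label{lm:key}
Fix $\omega$, $\varphi \in \{f,g\}$ and $x,y \in X$. Suppose that every $\varphi_j$ is $C$-Lipschitz on $X$ and satisfies $\varphi_j(y) \leq \varphi_j(x) + \nabla\varphi_j(x)^\top(y-x) + b$. Then
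\[
0 \, \leq \, \varphi(y) - \ell_\varphi(y,x) \, \leq \, b + \big( \, 2C\|y-x\| - \eps \, \big)_+ .
\]
\end{lemma}

\begin{proof}
The lower bound is convexity. Let $i$ and $j$ be maximizing indices of $\varphi$ at $x$ and at $y$, respectively. If $j \in \calA_{\varphi;\eps}(x)$, then $\varphi(y) = \varphi_j(y) \leq \ell_\varphi(y,x) + b$. If not, the $2C$-Lipschitz function $\varphi_j - \varphi_i$ is less than $-\eps$ at $x$. Since $i \in \calA_{\varphi;\eps}(x)$, we then have
\[
\varphi(y) \, = \, \varphi_j(y) \, \leq \, \varphi_i(y) + 2C\|y-x\| - \eps \, \leq \, \ell_\varphi(y,x) + b + 2C\|y-x\| - \eps . \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~5.6]{QCLP}}]\label{th:main}
Let Assumption~\ref{as:main} hold and let $\eps > 0$. With probability one, the following is true for every choice of composite $\eps$-strong d-stationary points $x^N$ of \eqref{eq:empirical}, $N \geq 1$: all accumulation points of $\{x^N\}$ belong to $\calD$, and
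\[
\lim_{N \to \infty} \dist(x^N,\calD) \, = \, 0 .
\]
In particular, if $x^N \to x^\infty$ almost surely, then $x^\infty \in \calD$ almost surely.
\end{theorem}

\begin{proof}
Let $\omega$ satisfy Assumption~\ref{as:main} and let $x,y \in X$. By (a1), (a2) and the convexity of $X$, Lemma~\ref{lm:key} applies with $C = c_0$ and $b = \frac{B}{2}\|y-x\|^2$. Since $(2a - \eps)_+ \leq a^2/\eps$ for all real $a$, the arguments of $h^\uparrow$ and $h^\downarrow$ in \eqref{eq:surrogate} both lie within $(B/2 + c_0^2/\eps)\|y-x\|^2$ of $m(y)$. These two functions are $H$-Lipschitz and sum to $h$, so
\[
r(y,x;\omega) \, \leq \, \calL(y;\omega) + \kappa(\omega) \, \|y-x\|^2, \qquad \mbox{where } \ \kappa \, \triangleq \, H \left( B + 2c_0^2/\eps \right).
\]
Averaging over the sample and using \eqref{eq:strong} gives \eqref{eq:prox}.

The function $\kappa$ is integrable by the Cauchy--Schwarz inequality. Thus, with probability one, $\E_N[\kappa] \to \E[\kappa]$ and, by Lemma~\ref{lm:classical}, $\calM_N$ converges uniformly on $X$ to the continuous function $\calM$. On this event, let $x^\infty$ be the limit of a subsequence of $\{x^N\}$. Passing to the limit in \eqref{eq:prox} along the subsequence yields
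\[
\calM(x^\infty) \, \leq \, \calM(y) + \E[\kappa] \, \|y - x^\infty\|^2, \quad \forall \, y \in X.
\]
For $v \in X$, put $y = x^\infty + \tau(v - x^\infty)$, divide by $\tau$, and let $\tau \downarrow 0$. This gives $\calM'(x^\infty;v-x^\infty) \geq 0$, so $x^\infty \in \calD$. As $X$ is compact, every subsequence of $\{x^N\}$ therefore has a further subsequence converging to a point of $\calD$. Hence $\dist(x^N,\calD) \to 0$.
\end{proof}

For piecewise affine models the same argument gives local minimality with an explicit radius; compare \cite[Corollary~6.3]{QCLP}.

\begin{corollary}
In the setting of Theorem~\ref{th:main}, suppose that all pieces are affine. Then, with probability one, every accumulation point $x^\infty$ of $\{x^N\}$ minimizes $\calM$ over $\{ y \in X \mid \|y - x^\infty\| < \eps/(2c_0) \}$.
\end{corollary}

\begin{proof}
Fix $y$ in this set. Along a subsequence converging to $x^\infty$, eventually $2c_0\|y - x^N\| \leq \eps$. Lemma~\ref{lm:key} with $b = 0$ then gives $r(y,x^N;\omega) = \calL(y;\omega)$, so $\calM_N(x^N) \leq \calM_N(y)$ by \eqref{eq:strong}. Uniform convergence yields $\calM(x^\infty) \leq \calM(y)$.
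\end{proof}

\begin{remark}\label{rm:misprint}
The display that first defines the surrogate in \cite[Section~4.1]{QCLP} prints the exact argmax set of $f$ in the $h^\downarrow$ term. Remark~4.5 and the proofs of Lemmas~5.3 and~5.4 there use $\calA_{f;\eps}$, as we do. The former must be a misprint, because the theorem would be false with it. To see this, let $X = [-1,1]$, let $\xi = \pm 1$ with equal probabilities, and take
\[
f_1 = x^2 + \xi x, \qquad f_2 = f_1 + x, \qquad g = 0, \qquad h(s) = h^\downarrow(s) = (3-s)_+ .
\]
Since $f \leq 3$ on $X$, we have $\calM(x) = 3 - x^2 - x_+$ there, and $\calD = \{-1,1\}$. Almost surely, $\E_N[\xi] > 0$ for infinitely many $N$. For such $N$, let $x^N = -\E_N[\xi]/2$. Only $f_1$ is active at $x^N$, so the averaged surrogate built on the exact argmax set is affine on $X$ with slope $-(2x^N + \E_N[\xi]) = 0$. Thus $x^N$ minimizes it, and yet $\dist(x^N,\calD) \geq 1/2$.
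\end{remark}

\section{Consistency with Unbounded Data}\label{sec:unbounded}

In regression models, the deterministic constant $c_0$ in (a1) amounts to bounded covariates. Whether such boundedness can be avoided is left open in \cite[Section~8, item~(iii)]{QCLP}. For the consistency theorem it can, because the proof only needs the error in Lemma~\ref{lm:key} to be $o(\|y-x\|)$ on average. The next assumption is implied by Assumption~\ref{as:main}.

\begin{assumption}\label{as:weak}
There are finite nonnegative measurable functions $C(\xi)$ and $H(\omega)$ with $\E[HC] < \infty$ such that, for almost every $\omega$, every piece is $C(\xi)$-Lipschitz on $X$, and $h^\uparrow(\bullet;z)$ and $h^\downarrow(\bullet;z)$ are $H(\omega)$-Lipschitz on the interval $m(X;\xi) + [-4C(\xi),4C(\xi)]$.
\end{assumption}

\begin{theorem}\label{th:weak}
Theorem~\ref{th:main} remains true with Assumption~\ref{as:weak} in place of Assumption~\ref{as:main}.
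\end{theorem}

\begin{proof}
For $t \in (0,1]$, let $b_t(\xi)$ be the maximum of $\psi(y) - \psi(x) - \nabla\psi(x)^\top(y-x)$ over all pieces $\psi$ and all $x,y \in X$ with $\|y-x\| \leq t$. A differentiable convex function has a continuous gradient \cite[Corollary~25.5.1]{Rockafellar70}. Hence $b_t$ is a supremum over a countable dense set of pairs, and so is measurable. Uniform continuity of the gradients on $X$ gives $b_t/t \to 0$ as $t \downarrow 0$. Also $0 \leq b_t \leq 2Ct$, because $\nabla\psi(x)^\top(y-x)$ is a limit of difference quotients along a segment in $X$. Therefore
\[
e_t \, \triangleq \, b_t + (2Ct - \eps)_+ \qquad \mbox{satisfies} \qquad 0 \leq e_t \leq 4Ct \quad \mbox{and} \quad \lim_{t \downarrow 0} \, e_t/t = 0 .
\]
By dominated convergence, $\E[He_t]/t \to 0$.

If $x,y \in X$ and $\|y-x\| \leq t$, Lemma~\ref{lm:key} places both arguments in \eqref{eq:surrogate} within $e_t \leq 4C$ of $m(y)$, so $r(y,x;\omega) \leq \calL(y;\omega) + 2He_t$. By \eqref{eq:strong},
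\[
\calM_N(x^N) \, \leq \, \calM_N(y) + 2\,\E_N[He_t], \quad \forall \, y \in X \mbox{ with } \|y - x^N\| \leq t .
\]
Lemma~\ref{lm:classical} applies with $G = 4HC$. So with probability one, $\calM_N \to \calM$ uniformly on $X$ and $\E_N[He_t] \to \E[He_t]$ for every rational $t \in (0,1]$. On this event, every accumulation point $x^\infty$ satisfies, for all such $t$,
\[
\calM(x^\infty) \, \leq \, \calM(y) + 2\,\E[He_t], \quad \forall \, y \in X \mbox{ with } \|y - x^\infty\| < t .
\]
Given $v \in X$, put $y = x^\infty + \tau(v - x^\infty)$ with $\tau = t/(1 + \|v - x^\infty\|)$. Dividing by $\tau$ and letting $t \downarrow 0$ through the rationals gives $\calM'(x^\infty;v-x^\infty) \geq 0$. Compactness of $X$ completes the proof as before.
\end{proof}

\begin{example}[Least squares]
Let $h^\uparrow(s;z) = (s-z)_+^2$ and $h^\downarrow(s;z) = (z-s)_+^2$, so that $h(s;z) = (z-s)^2$. Suppose that every piece is linear in $x$, with coefficient vector of norm at most $C(\xi)$. With $\rho \triangleq \max_{x \in X}\|x\|$, we have $|m| \leq 2\rho C$ on $X$, so we may take $H = 2|z| + (4\rho+8)C$. Theorem~\ref{th:weak} thus applies whenever $z$ and $C$ are square integrable. This covers piecewise affine regression, where $C = (1+\|\xi\|^2)^{1/2}$. It also covers amplitude-based phase retrieval with unnormalized Gaussian measurements, where $m(x;\xi) = |\xi^\top x|$ and $C = \|\xi\|$.
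\end{example}

\section{Concluding Remarks}

Under Assumption~\ref{as:main}, composite $\eps$-strong d-stationarity implies global optimality up to a proximal term, and this is the reason it is stable under sampling. The coefficient of that term grows like $1/\eps$, in keeping with the failure of consistency for ordinary d-stationary points seen in \cite{TR25} and in the example of Remark~\ref{rm:misprint}. We have not addressed whether the asymptotic distributions and convergence rates of \cite{QCLP} also extend to unbounded data.

\end{document}
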